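# Monotonicity of the critical probability in fractal percolation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $p_c(M)$ be the critical probability of $M$-adic fractal percolation in the plane. It is widely believed that $p_c(M)$ decreases with $M$. We prove that $p_c(M+1)<p_c(M)$ for all sufficiently large $M$. The main tool is a comparison of two processes whose subdivision numbers differ by one in a single construction step.

The same comparison determines, up to constant factors, the distance from $p_c(M)$ to the site percolation threshold: site percolation with parameter $p_c(M)$ has correlation length of order $M/\log M$.

## 1 Introduction

Mandelbrot's fractal percolation [14] depends on an integer $M\ge2$ and a probability $p$. Cut the unit square into $M^2$ equal closed squares and keep each of them independently with probability $p$. Treat every kept square in the same way, and so on. Write $K_n$ for what is left after $n$ steps, and $\theta(p,M)$ for the probability that a connected subset of $\bigcap_nK_n$ joins the left and right sides. Chayes, Chayes and Durrett [5] proved that $p_c(M)=\inf\{p:\theta(p,M)>0\}$ lies strictly between $0$ and $1$, and that $\theta(p_c(M),M)>0$; see also [6].

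No value of $p_c(M)$ is known. For small $M$ the best published bounds are due to Don [7]: $0.881<p_c(2)<0.993$, $0.784<p_c(3)<0.940$ and $p_c(4)<0.972$. Chayes and Chayes [4] showed that $p_c(M)$ is at least the threshold $p_c^{site}$ of site percolation on the square lattice, and converges to it as $M\to\infty$. Falconer and Grimmett [8] extended this to higher dimensions. Broman and Camia [3] proved that $\theta(p_c(M),M)\to1$. Assuming that the correlation length of site percolation satisfies $L(p)\asymp(p-p_c^{site})^{-4/3}$, they also showed that
$$M^{-3/4}\ll p_c(M)-p_c^{site}\le C(\log M/M)^{3/4}.$$

All this suggests that $p_c(M)$ is decreasing. Skipping construction steps shows that $p_c(M^j)\le p_c(M)$. Beyond such special cases monotonicity has remained an open problem, see the survey [13, Section 2]. The grids for $M$ and $M+1$ are not nested, and the difference to be detected is far smaller than the uncertainty in either value. We prove the following result.

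**Theorem 1** *There exist $M_0$ and $c>0$ such that*
$$p_c(M+1)\le p_c(M)-cM^{-3}\qquad\text{for all }M\ge M_0 .$$

In particular $p_c(M)\ge p_c(M^j)>p_c^{site}$ for every $M$ and large $j$. So there are at most finitely many pairs $M<M'$ with $p_c(M)\le p_c(M')$. Our proof gives no usable value of $M_0$, and these remaining cases stay open.

We also close the gap between the bounds of Broman and Camia, without any assumption on exponents. The length $L$ and the four-arm probability $\alpha_4$ are defined in Section 2.1.

**Theorem 2** *Put $\ell=\lfloor M/\log M\rfloor$. For large $M$,*
$$L(p_c(M))\asymp\frac M{\log M},\qquad p_c(M)-p_c^{site}\asymp\frac1{\ell^2\alpha_4(\ell)},$$
*and $1-\theta(p_c(M),M)\le C\,(p_c(M)-p_c^{site})$.*

Under the assumption of [3] this reads $p_c(M)-p_c^{site}\asymp(\log M/M)^{3/4}$.

As in the coupling of [7], we view the squares of one construction step as sites. The later steps add occasional links between discarded sites. In Section 2 we state a comparison which says that raising the subdivision number by one weakens these links. It is proved in Sections 3 and 4 by a differential inequality in the style of Aizenman and Grimmett [1], whose method was applied to fractal percolation in [3]. The effect is so small that we cannot neglect the dependence between the links, and we remove it by an exact representation. In Section 5 we show that the comparison applies at $p_c(M)$ and prove both theorems.

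## 2 Holes and site percolation

In this section we recall what we need from site percolation, describe fractal percolation through its discarded squares, and state the comparison.

Distances are taken in the maximum norm. Points of $\mathbb Z^2$ are called *sites*, and $\Lambda_r(x)$ is the set of sites within distance $r$ of $x$. Sites at distance $1$ are *adjacent*, so diagonal steps are allowed. A site belongs to at most $64^n$ connected sets of $n$ sites. Positive constants $c,C$ may change from line to line. We use the Harris and BK inequalities and Russo's formula, see [9].

### 2.1 Site percolation

Let the sites be independently open with probability $p$ and closed otherwise. As usual, open paths may not use diagonal steps, while closed paths may. Recall that $0.556<p_c^{site}<0.9$.

For $p>p_c^{site}$, let $L(p)$ be the least $n$ such that an $n\times n$ box has an open left-right crossing with probability at least $1-\varepsilon_0$, where $\varepsilon_0$ is a small fixed number. Put $L(p)=\infty$ for $p\le p_c^{site}$. Let $\alpha_4(n)$ be the probability at $p_c^{site}$ that four paths, alternately open and closed, lead from neighbours of the origin to distance $n$. The following facts are classical, see [12], and also [9, 15].

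**Property 1** *Let $p\le0.9$.*

1. *If $n\le L(p)$, a closed path crosses a $3n\times n$ rectangle the long way with probability at least $c$.*
2. *A closed path of diameter at least $n$ meets a given $n\times n$ box with probability at most $Ce^{-cn/L(p)}$.*
3. *As $p\downarrow p_c^{site}$ we have $(p-p_c^{site})L(p)^2\alpha_4(L(p))\asymp1$. Moreover $\alpha_4(2n)\asymp\alpha_4(n)\ge cn^{c-2}$.*
4. *For fixed $p<p_c^{site}$, the probability that an open circuit surrounds a given $n\times n$ box decays exponentially in $n$.*

### 2.2 Environments

**Definition 1** *Fix $M\ge2$, $n\ge1$ and $r_0,\dots,r_{n-1}\in[0,1)$. For $0\le i<n$ and $x\in\mathbb Z^2$, declare the square $M^{-i}(x+[0,1]^2)$ to be a hole with probability $r_i$, independently of all other squares. This random family is called an environment. A cluster is a maximal family of holes with connected union.*

The unit squares are called *cells*. If all $r_i$ equal $1-p$, we denote the environment by $H_n(p,M)$. Thus $H_1(p)$ consists of the closed sites of site percolation.

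Let $\theta_n(p,M)$ be the probability that $K_n$ is crossed from left to right by a chain of squares in which consecutive ones share an edge. Then $\theta_n$ decreases to $\theta$, see [7, Section 2.2]. By duality, $1-\theta_n(p,M)$ is the probability that the holes of $H_n(p,M)$ inside $[0,M]^2$ connect the top of this square to its bottom.

For a connected set $X$, let $s_i(X)$ be the length of the longest interval with integer endpoints in its projection on the $i$th axis, or $0$ if there is none. The *span* of $X$ is $s(X)=\max(s_1(X),s_2(X))$. It differs from the diameter by less than $2$. Define
$$q(s,m)=\mathbb P\big(\text{a cluster of span at least }s\text{ meets }[0,m]^2\big),$$
$$q_m=q(m,m),\qquad\beta_m=q(\delta m/2,m).$$
Here $\delta$ is a small absolute constant, to be chosen in Section 4. The event defining $q(s,m)$ depends only on squares within distance $s+3$ of $[0,m]^2$. For $H_1(p)$ with $p\le0.9$, Property 1 and the usual gluing of crossings give
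$$ce^{-CM/L(p)}\le q(2M,M)\le q_M\le\beta_M\le Ce^{-cM/L(p)}.\tag1$$

### 2.3 Comparing two block sizes

The later construction steps will be represented by an environment, and the earlier ones by a frame.

**Definition 2** *A frame consists of sets of sites $G\supset G_0\cup G_1$ such that $\mathbb Z^2\setminus G_1$ is finite. All three sets must be unions of squares from one grid partition of $\mathbb Z^2$ into $N\times N$ squares, with $N\ge200$. The sites of $G$ are closed. The other sites are called free, and are independently open with probability $p$.*

The *$k$-block* of a site $x$ is $B_k(x)=k(x+[0,1]^2)$. Take a frame and an independent environment. Let $F_k(p)$ be the probability that the holes and the $k$-blocks of the closed sites together connect the blocks of $G_0$ to those of $G_1$. Let $F_\infty(p)$ be the same probability without the holes; it does not depend on $k$. These functions are non-increasing in $p$.

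**Proposition 1** *There are positive constants $\delta,\beta_*,m_*,c_*,C_*$ with the following property. For every environment and frame, every $p\in[0.3,0.9]$ and every $m\ge m_*$ with $\beta_m\le\beta_*$,*
$$F_{m+1}(p-c_*q_m/m)\le F_m(p)\le F_{m+1}(p-C_*q_m/m).$$

The first inequality is the source of monotonicity. The following example shows why it should hold.

**Example 1** Let two columns of closed $m$-blocks be separated by one open column. A connected set with $s_1=s\ge m$ has $m(s-m+1)$ integer translates per row of blocks that join the two columns. Replacing $m$ by $m+1$ changes this number by
$$(m+1)(s-m)-m(s-m+1)=s-2m.$$
If $\beta_m$ is small, nearly all clusters of span at least $m$ have span close to $m$, so the change is negative. ■

## 3 Classifying clusters

In this section we show that the clusters which matter are rare, and we split them into independent groups. Here and in Section 4 the environment and $m$ are fixed, $q=q_m$, $\beta=\beta_m$ and $k\in\{m,m+1\}$. We assume $\delta\le1/10$ and $\delta m\ge20$. Until $\delta$ is chosen, no constant depends on it.

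### 3.1 Short and long clusters

An *animal* is a finite family of squares from Definition 1 with connected union. For a finite set $\Gamma$ of animals, let $w(\Gamma)$ be the probability that all of them are clusters. An animal is *large* if its span is at least $m$. A large animal is *short* if its span is at most $(1+\delta)m$, and *long* otherwise. From now on all animals are large.

The *trace* $T_k(X)$ is the set of sites whose $k$-blocks meet $X$. The *support* $S_k(X)$ of a long animal is its trace. The support of a short animal is $\Lambda_1(x)$, where $k(x+[0,1)^2)$ contains the centre of its bounding rectangle. In both cases the support is connected and contains the trace. Write $S_k(\Gamma)$ for the union of the supports of the animals in $\Gamma$.

Let $\|X\|$ be the largest size of $S_k(X+v)$, over both values of $k$ and all $v\in\mathbb Z^2$. Any translate of an $m$-block meets at most nine $k$-blocks, so $\|X\|\le9|T_m(X)|$.

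A *restricted* environment is one in which some squares are forbidden to be holes. Whether $X$ is a cluster depends only on the squares touching $X$, and these lie in the blocks of its trace. This has two consequences, valid also in restricted environments:

(i) If $S_k(\Gamma)$ and $S_k(\Delta)$ are disjoint, then $w(\Gamma\cup\Delta)=w(\Gamma)w(\Delta)$.

(ii) Given that the members of $\Gamma$ are clusters, the other clusters are distributed as those of the restricted environment in which the squares touching $\Gamma$ are forbidden.

**Lemma 1** *For each $b\ge1$ there is a constant $\kappa_b$ such that the following holds if $\beta\le1/\kappa_b$. All clusters are finite a.s., and for every $m$-block $B$,*
$$\sum_{X\text{ meets }B}w(X)\,b^{\|X\|}\le\kappa_bq,\qquad\sum_{X\text{ long, meets }B}w(X)\,b^{\|X\|}\le\kappa_bq\beta.$$
*These bounds, with the same $q$ and $\beta$, also hold after any restriction.*

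**Proof** Consider an increasing property of clusters, witnessed by finitely many holes. Suppose a cluster with this property meets $B$ with probability $\pi\le1/2$. By the BK inequality, $j$ such clusters exist with probability at most $\pi^j$. So their expected number is at most $2\pi$, and restricting can only lower $\pi$. In particular the short animals contribute at most $2b^9q$.

Let $E_n$ be the event that $B$ meets a cluster of span greater than $(1+\delta)m$ whose trace $T_m$ has at least $n$ sites. On $E_1$ there is a chain of distinct holes within distance $2m$ of $B$ whose span in one direction exceeds $(1+\delta)m$. Cut it as soon as its span in this direction reaches $m$. The remaining part has span at least $\delta m-4\ge\delta m/2$. By the BK inequality, $\mathbb P(E_1)\le Cq\beta$.

On $E_n$ there is a connected set of $n$ sites, including the site of $B$, all of whose blocks meet a cluster of span at least $m$. These events are independent for sites that are congruent modulo $4$. So $\mathbb P(E_n)\le(64q^{1/16})^n$, which is at most $q^2(64q^{1/32})^n$ for $n\ge64$. Hence the clusters are finite. Since $q\le\beta$, the long animals contribute at most $2\sum_nb^{9n}\mathbb P(E_n)\le\kappa_bq\beta$. □

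We apply Lemma 1 to one animal at a time, using (ii). If $\mathcal B$ is a union of $g$ $m$-blocks, this gives
$$\sum_{\substack{|\Gamma|=j\\ \text{all }X\in\Gamma\text{ meet }\mathcal B}}w(\Gamma)\prod_{X\in\Gamma}b^{\|X\|}\le\frac{(\kappa_bgq)^j}{j!},\tag2$$
also after any restriction.

Let $a$ be the sum of $w(X)$ over the translation classes of short animals. Each such class has between $m^2$ and $9m^2$ members meeting $B$. So $m^2a\le2q$ and $q\le9m^2a+\kappa_1q\beta$. For small $\beta$ we obtain
$$q/18\le m^2a\le2q.\tag3$$

### 3.2 Independent islands

Fix $\rho\in(0,1/2)$. We will show that the large clusters arise by thinning another random set of animals. The induction below is the standard one for polymer partition functions, compare [10, 16].

**Lemma 2** *Let $\beta$ be small enough, depending only on $\rho$. For every finite set of sites $V$ there is a probability measure $\nu_{k,V}$ on sets $Y$ of animals with support in $V$ such that*
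$$\nu_{k,V}(Y\supset\Gamma)=\rho^{-|S_k(\Gamma)|}w(\Gamma)\qquad\text{whenever }S_k(\Gamma)\subset V.$$

**Proof** There are finitely many such animals, so inclusion-exclusion defines a signed measure of total mass one with this property. We have to show that it is nonnegative.

Fix $\Gamma$ with $w(\Gamma)>0$, and let $\tilde w$ belong to the restricted environment in (ii). The mass of the event $Y=\Gamma$ is $\rho^{-|S_k(\Gamma)|}w(\Gamma)Z(V)$, where
$$Z(W)=\sum_{\Delta:\,S_k(\Delta)\subset W}(-1)^{|\Delta|}\,\tilde w(\Delta)\,\rho^{-|S_k(\Delta)\setminus S_k(\Gamma)|}.$$
Divide $\Delta$ into components, joining two animals when their supports intersect. For $x\in W$, split off the component whose support contains $x$, if there is one. By (i),
$$Z(W)=Z(W\setminus\{x\})+\sum_{U}\zeta(U)Z(W\setminus U).$$
Here $U$ runs over the connected sets with $x\in U\subset W$, and $\zeta(U)$ is the sum of the terms for which $\Delta$ has one component and support $U$.

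Take $b=1000/\rho$. For these terms $|U|\le\sum_{X\in\Delta}\|X\|$, so (2) gives
$$|\zeta(U)|\le(\rho b)^{-|U|}e^{9\kappa_bq|U|}\le(e/1000)^{|U|}$$
when $\beta$ is small. Therefore $\sum_{U\ni x}2^{|U|}|\zeta(U)|\le1$.

We now prove by induction on $|W|$ that $Z(W)\ge Z(W\setminus\{x\})/2>0$ for all $x\in W$, starting from $Z(\emptyset)=1$. The induction hypothesis gives $0<Z(W\setminus U)\le2^{|U|-1}Z(W\setminus\{x\})$. Inserting this in the recursion completes the step. □

Declare the sites of $V$ independently *active* with probability $\rho$. The connected components of the active set are called *islands*. The next lemma is a divide and colour representation, in the spirit of [11].

**Lemma 3** *Given the islands, choose independently on each island $\gamma$ a set $Y_\gamma$ with law $\nu_{k,\gamma}$. Then $\bigcup_\gamma Y_\gamma$ has the law of the set of large clusters $X$ with $S_k(X)\subset V$.*

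**Proof** The union can only contain $\Gamma$ if $S_k(\Gamma)$ is active, which has probability $\rho^{|S_k(\Gamma)|}$. In that case each support lies in one island. By (i), the conditional probability of containing $\Gamma$ is then $\rho^{-|S_k(\Gamma)|}w(\Gamma)$. The product is $w(\Gamma)$, and these inclusion probabilities determine the law. □

## 4 Changing the block size

In this section we prove Proposition 1, by passing from $m$ to $m+1$ island by island.

A *link* is a set of sites which joins all the closed sites in it. Connections between closed sites will use adjacency and links. Two $k$-blocks that meet the same cluster of span less than $m$ touch each other. So $F_k(p)$ is the probability that $G_0$ is connected to $G_1$ when the links are the traces $T_k$ of the large clusters.

Let $V$ be a box containing all sites within distance $100$ of $\mathbb Z^2\setminus G_1$, and let $t\in[0,1]$. On each island $\gamma$ independently, take $k=m+1$ with probability $t$ and $k=m$ otherwise. Sample $Y_\gamma$ from $\nu_{k,\gamma}$ and use the traces $T_k$ of its members as links. Let $\Phi(t,p)$ be the probability that $G_0$ is connected to $G_1$. By Lemma 3,
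$$\Phi(0,p)\to F_m(p),\qquad\Phi(1,p)\to F_{m+1}(p)\qquad\text{as }V\uparrow\mathbb Z^2.\tag4$$

Given the states of the sites and the links of the other islands, the indicator of the connection is a function $f_\gamma$ of the links in $\gamma$. For such a function $f$ put
$$D_\gamma f=\int f(T_{m+1}(Y))\,d\nu_{m+1,\gamma}-\int f(T_m(Y))\,d\nu_{m,\gamma},$$
where $T_k(Y)$ is the collection of traces. Let $J_z$ be the probability that $z$ is a free pivotal site, and $J=\sum_zJ_z$. Then
$$\partial_p\Phi=-J,\qquad\partial_t\Phi=\sum_\gamma\mathbb E\big[\mathbf 1_{\{\gamma\text{ is an island}\}}D_\gamma f_\gamma\big].\tag5$$

The situation of Example 1 gets a name.

**Definition 3** *There is a gate at $x$ if $G_0$ is not connected to $G_1$, the middle column of $\Lambda_1(x)$ is open, and the two other columns are closed, one connected to $G_0$ and the other to $G_1$. The same with rows is also called a gate.*

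### 4.1 The effect on one island

**Lemma 4** *Let $\gamma$ be an island of $g$ sites and $f=f_\gamma$. If $\beta$ is small enough then, with constants depending only on $\rho$:*

1. *$|D_\gamma f|\le C2^gq/m$.*
2. *$D_\gamma f\le C2^g(\delta+\beta)q/m$.*
3. *If $\gamma=\Lambda_1(x)$ and there is a gate at $x$ when the links of $\gamma$ are ignored, then $D_\gamma f\le-cq/m$.*

**Proof** By Möbius inversion and Lemma 2,
$$\int f(T_k(Y))\,d\nu_{k,\gamma}=\sum_\Gamma w(\Gamma)\phi_k(\Gamma),$$
where
$$\phi_k(\Gamma)=\mathbf 1_{\{S_k(\Gamma)\subset\gamma\}}\,\rho^{-|S_k(\Gamma)|}\sum_{\Delta\subset\Gamma}(-1)^{|\Gamma\setminus\Delta|}f(T_k(\Delta)).$$
Note that $|\phi_k(\Gamma)|\le\prod_{X\in\Gamma}(2/\rho)^{\|X\|}$. The empty set contributes equally for both values of $k$. Write $D_\gamma f=D'+D''$, where $D'$ collects the sets $\Gamma$ that consist of one short animal.

*The remainder $D''$.* We may translate the sites by $-x$ and the animals by $-kx$, separately for each $k$. So assume $0\in\gamma$. Since $w$ is translation invariant,
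$$D''=\sum_{[\Gamma]}w(\Gamma)\sum_{v\in\mathbb Z^2}\big(\phi_{m+1}(\Gamma+v)-\phi_m(\Gamma+v)\big),$$
where $[\Gamma]$ runs over the translation classes involved. If a term is nonzero, then $\Gamma+v\subset[-2gm,2gm]^2$, and the trace or support of some $X+v$ with $X\in\Gamma$ depends on $k$. We claim that for given $X$ this happens for at most $Cg^5m$ values of $v$.

Only sites $x\in\Lambda_{3g}(0)$ can belong to these traces. For such a site let $R_k=\{v:x\in T_k(X+v)\}$. Then $R_{m+1}=R_m+x+\{0,1\}^2$. The set $R_m$ has diameter at most $5gm$, and it meets each row and column in a union of intervals of at least $m$ sites. So a unit shift changes it in $O(g^2m)$ sites, and $|R_m\triangle R_{m+1}|=O(g^3m)$. The block containing the centre of a short animal is treated in the same way. Summing over $x$ proves the claim.

The inner sum is therefore at most $Cg^5m\prod_{X\in\Gamma}(4/\rho)^{\|X\|}$ in absolute value. A contributing class has a member with $S_k(\Gamma)\subset\gamma$ for one of the two values of $k$. Hence it has at least $m^2$ members all of whose animals meet a fixed union of $Cg$ $m$-blocks. Lemma 1 and (2) now give
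$$|D''|\le\frac{Cg^5}m\Big(gq\beta+\sum_{j\ge2}\frac{(Cgq)^j}{j!}\Big)\le C2^g\,\frac{q\beta}m.\tag6$$
The same count and (3) give $|D'|\le Cg^5q/m$. This proves the first statement.

*The main term $D'$.* Put $h(T)=f(\{T\})-f(\emptyset)\in\{0,1\}$. This is an increasing function of the set of closed sites in $T$. It vanishes if those sites form a connected set.

Fix a site $x$ with $\Lambda_1(x)\subset\gamma$, and translate it to $0$. Fix also a short animal $X$. For blocks of width $k$ and height $l$, let $n(k,l)$ count the translates $X+v$ that have their centre in $[0,k)\times[0,l)$ and whose trace $T$ satisfies $h(T)=1$. Then
$$D'=\rho^{-9}\sum_x\sum_{[X]}w(X)\big(n(m+1,m+1)-n(m,m)\big).\tag7$$
We show that $n(m+1,l)-n(m,l)\le C\delta m$ for $l\in\{m,m+1\}$.

Call a translate *tall* if its trace meets both row $-1$ and row $1$. This depends only on $v_2$, and holds for at most $\delta m+1$ values of $v_2$. For each of them, the interval argument above shows that the change of width affects the trace or the position of the centre for only $O(1)$ relevant values of $v_1$. So tall translates contribute at most $C\delta m$.

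Now take a translate counted by $n(m+1,l)$ that is not tall. Its trace lies in three columns and two consecutive rows. A site of the trace in column $0$ is adjacent to all its other sites. Since $h=1$, the trace has no closed site in column $0$, and it has closed sites in both columns $\pm1$. When the width is reduced to $m$, the part of the trace in column $-1$ stays the same and the part in column $1$ can only grow. So $h$ remains $1$. The horizontal projection contains $[0,m+1]$ and has length at most $1.2m$, so the centre lies in $[0,m)\times[0,l)$. Thus this translate is also counted by $n(m,l)$, and the inequality follows.

The same argument applies to a change of height. By (7) and (3) we get $D'\le Cg\delta q/m$. Together with (6) this proves the second statement.

In the third statement we may assume by symmetry that the gate has an open column. Then $h(T)=1$ exactly when $T$ meets both other columns, so $n(k,k)=k\,(s_1(X)-k+1)_+$. As in Example 1, the difference in (7) equals $s_1(X)-2m\le-m/2$ if $s_1(X)\ge m$, and it is zero otherwise. By symmetry, the short classes with $s_1\ge m$ have total weight at least $a/2$. So $D'\le-ma/4\le-q/(72m)$, and (6) completes the proof. □

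### 4.2 From pivotal sites to gates

Local modifications of this kind need some care, as was pointed out in [2]. Here we also have to leave the sites of $G$ untouched.

**Lemma 5** *Suppose that the free site $z$ is pivotal and that no link meets $\Lambda=\Lambda_{60}(z)$. Then the states of the free sites in $\Lambda$ can be changed so that there is a gate at some $x\in\Lambda_{50}(z)$.*

**Proof** Make $z$ open. Colour a closed site blue if it is connected to $G_1$, and red otherwise. The box $\Lambda$ meets at most four squares of the partition, so $G\cap\Lambda$ is connected or empty. It is therefore not connected to both $G_0$ and $G_1$. These two sets play the same role in this proof, so we may assume that $G\cap\Lambda$ is red.

First we move away from the corners of the partition. Let $z=y_0,y_1,\dots$ be a shortest path from $z$ to $G_1$ through blue sites. Let $j\ge1$ be minimal such that $y=y_j$ has distance at least $20$ from all corners. Then $y_0,\dots,y_j\in\Lambda_{42}(z)$. Open all blue sites adjacent to one of $y_0,\dots,y_{j-1}$, except $y_1,\dots,y_{j-1}$, and close $z$. This opens $y$ but no later site of the path. Now $G_0$ is not connected to $G_1$, and $y$ is pivotal.

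Colour the sites anew. The set $G\cap\Lambda$ is still red, and it is not adjacent to $y$. Within distance $10$ of $y$, the set $G$ is empty or a half-plane. So we can choose coordinates such that $y\in\{2,\dots,6\}^2$ and $Q=\{0,\dots,8\}^2$ meets $G$ in one full side or not at all. Let $I=\{1,\dots,7\}^2$.

For $i=0,1$, take a closed path from $G_i$ to a neighbour of $y$. Stop it at its first site $u_i$ that belongs to $Q$ and is not a corner of $Q$. Then $u_i$ lies on a side of $Q$ or is a corner of $I$, and $u_0,u_1$ are not adjacent. Open all free sites of $Q$ that are not on the stopped paths. The remaining closed sites keep their colours.

Let $u_i'$ be the site of $I$ obtained by moving each coordinate of $u_i$ to the nearest value in $\{1,\dots,7\}$. If $u_0\in G$, replace it by a non-corner site of the same side for which $u_0'$ and $u_1'$ have distance at least $2$. We now choose a row or column of $I$ that divides the rest of $I$ into two rectangles $I_0$ and $I_1$.

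- If $u_0'$ and $u_1'$ have distance at least $2$, take a row or column strictly between them. Let $I_i$ be the rectangle containing $u_i'$.
- Otherwise, up to a symmetry of $Q$, one of $u_0,u_1$ is $(2,0)$ and the other is $(0,1)$ or $(0,2)$. Neither lies in $G$. Take column $2$. Assign columns $3$ to $7$ to the site $(2,0)$, and column $1$ to the other site.

Close the sites of $I_0$ that have no blue neighbour and colour them red. Close the sites of $I_1$ that have no red neighbour and colour them blue. No red site is adjacent or linked to a blue one, so $G_0$ and $G_1$ remain disconnected.

The only sites of $I_0\cup I_1$ left open are corners of $I$ and sites of $I_1$ next to $G$. So the closed part of each $I_i$ is connected. It is also attached to $u_i$. In the first case it contains $u_i'$, because if $u_i'$ is next to a corner of $Q$ or to $G$, then so is $u_i$. In the second case it contains $(3,1)$ or $(1,2)$, as required. Consequently there is a gate at the middle site of the dividing row or column. □

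Let $\Pi_\gamma$ be the probability that $\gamma$ is an island and $f_\gamma$ is not constant. Let $W_x$ be the probability that $\Lambda_1(x)$ is an island and that there is a gate at $x$ when its links are ignored.

**Lemma 6** *If $\rho$ is a sufficiently small absolute constant, then for all $t\in[0,1]$ and $p\in[0.1,0.9]$,*
$$\sum_\gamma2^{|\gamma|}\Pi_\gamma\le J\qquad\text{and}\qquad\sum_xW_x\ge cJ.$$

**Proof** Call a finite set $U$ pivotal if the connection fails when its free sites are all open and holds when they are all closed. This event does not depend on the states in $U$. Closing these sites one at a time, we find a state of $U$ in which one of them is pivotal. So $\mathbb P(U\text{ is pivotal})\le10^{|U|}\sum_{z\in U}J_z$.

Let $E(\gamma,U)$ be the event that $\gamma$ is an island and $U$ is pivotal when the links of $\gamma$ are ignored. Making $\gamma$ inactive does not affect the other islands, and multiplies the probability by $((1-\rho)/\rho)^{|\gamma|}$. Hence
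$$\mathbb P(E(\gamma,U))\le(2\rho)^{|\gamma|}10^{|U|}\sum_{z\in U}J_z.\tag8$$
An island is connected, so closing all its sites does at least as much as any links inside it. Therefore $\Pi_\gamma\le\mathbb P(E(\gamma,\gamma))$, and
$$\sum_\gamma2^{|\gamma|}\Pi_\gamma\le J\sum_{n\ge1}(64\cdot40\rho)^n\le J.$$

For the same reason, $E(\gamma,\gamma\cup\{z\})$ occurs if $\gamma$ is an island and $z$ is pivotal. Summing (8) over $z$ and over the connected sets $\gamma$ that meet $\Lambda_{60}(z)$ gives
$$\sum_z\mathbb P\big(z\text{ is pivotal and }\Lambda_{60}(z)\text{ contains an active site}\big)\le C\rho J\le J/2.$$
So the pivotal sites $z$ for which $\Lambda_{60}(z)$ is inactive account for at least $J/2$. For these we apply Lemma 5, and then activate $\Lambda_1(x)$, which becomes an island. Only a bounded number of states and activities near $x$ are changed. Thus $\sum_xW_x\ge cJ$. □

**Proof of Proposition 1** Fix $\rho$ as in Lemma 6. If $f_\gamma$ is constant, then $D_\gamma f_\gamma=0$. So (5) and Lemmas 4 and 6 give
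$$-C\frac qmJ\le\partial_t\Phi\le\big(C(\delta+\beta)-c\big)\frac qmJ.$$
The constants do not depend on $\delta$. Choose $\delta$ and $\beta_*$ so small that the factor in brackets is at most $-c/2$. Choose $m_*\ge20/\delta$ so large that the parameters below stay in $[0.1,0.9]$.

Since $\partial_p\Phi=-J$, for suitable $c_*$ and $C_*$ the function $t\mapsto\Phi(t,p-tc_*q/m)$ is non-increasing, and $t\mapsto\Phi(t,p-tC_*q/m)$ is non-decreasing. Compare $t=0$ with $t=1$ and use (4). □

### 4.3 Removing the environment

Repeating the comparison gives a coupling with site percolation. For an environment with subdivision number $M$, put
$$\lambda=\sum_{m\ge M}q_m/m.$$
We call the environment *sparse* if $\beta_M\le\beta_{**}$, where $\beta_{**}\le\min(\beta_*,1/8)$ is a small constant fixed by the next proof.

**Corollary 1** *Let $M\ge m_*$. A sparse environment satisfies $q(2M,M)/2\le\lambda\le Cq_M$. For every frame and every $p\in[0.5,0.9]$,*
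$$F_\infty(p-c_*\lambda)\le F_M(p)\le F_\infty(p-C_*\lambda).$$

**Proof** The lower bound on $\lambda$ holds because $q_m\ge q(2M,M)$ for $M\le m\le2M$. Lemma 1, at scale $M$ and with $b=2$, gives
$$q(s,m)\le C(m/M)^22^{-s/M}q_M\qquad\text{for }s,m\ge M.$$
Hence $\lambda\le Cq_M$ and $q_m\to0$. It also gives $\beta_m\le C\beta_M$ for $m\ge2M/\delta$. For $M\le m<2M/\delta$ the same inequality follows from a union bound.

Choose $\beta_{**}$ so small that $\beta_m\le\beta_*$ for all $m\ge M$ and $C_*\lambda\le0.2$. Now apply Proposition 1 for $m=M,M+1,\dots$, and use $0\le F_m-F_\infty\le|\mathbb Z^2\setminus G_1|\,q_m\to0$. □

## 5 Results for the critical probability

In this section we show that the environments at $p_c(M)$ are sparse, and deduce the theorems. Throughout, $M$ is large, $p=p_c(M)$ and $d=p-p_c^{site}$. By [4] we have $d\ge0$ and $d\to0$.

We need models in which the parameters depend on the level. The squares of level $1$ are the cells. A square of level $j$ is a hole with probability $1-p_j$, and is divided into $M_j\times M_j$ squares of level $j+1$. Let $A_N$ be the event that the holes connect $[0,N]^2$ to the boundary of $[-N,2N]^2$.

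Condition on the levels before $j$, and view the squares of level $j$ as sites. Let $G_0$ and $G_1$ consist of the sites inside and outside the annulus. Let $G$ also contain the sites covered by earlier holes. This is a frame, provided that $N$ and all $M_i$ are at least $200$. The levels after $j$, rescaled, play the role of the environment, and
$$\mathbb P(A_N\mid\text{levels before }j)=F_{M_j}(p_j).\tag9$$
Deleting the levels after $j$ turns this into $F_\infty(p_j)$.

A vertical crossing of $[0,N]\times[N,2N]$ by holes implies $A_N$. So for every $p'$,
$$1-\theta_n(p',N)\le\mathbb P\big(A_N\text{ occurs in }H_n(p',N)\big).\tag{10}$$

### 5.1 The environment at the critical point

**Lemma 7** *The environment $H_1(p)$ has $q_M\ge cM^{-2}$. Moreover $L(p)\ge cM/\log M$ and $d\le M^{-c}$.*

**Proof** Suppose that $q_M\le\varepsilon M^{-2}$ for a small constant $\varepsilon$. Put $p'=p-M^{-2}/2$ and $p''=p-M^{-2}$. The event defining $q_M$ depends on $O(M^2)$ cells, so $H_1(p'')$ has $q_M\le C\varepsilon M^{-2}$. By (1), $M/L(p'')$ is large and $H_1(p'')$ is sparse. If $\varepsilon$ is small enough, then $C_*\lambda\le M^{-2}/2$. So Corollary 1 gives $F_M(p')\le F_\infty(p'')$ for this environment and every frame.

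Take the model with all $M_j=M$ and parameters $(p',\dots,p',p'')$. By (9), the probability of $A_M$ does not decrease if we delete the last level and change the last $p'$ to $p''$. By induction it is at most the probability of $A_M$ in $H_1(p'')$, which is at most $q_M\le1/2$. Now (10) gives $\theta(p',M)\ge1/2$, contradicting $p'<p_c(M)$.

The bound on $L(p)$ follows from (1), and the bound on $d$ then follows from Property 1(3). □

**Lemma 8** *Every sparse environment with subdivision number $M$ and all $r_i\le1-p$ has $c_*\lambda\le d$.*

**Proof** Suppose instead that $p-c_*\lambda<p_c^{site}$. Let the environment have $n$ levels, and consider $A_N$ in $H_{n+1}(p,M)$ for $N=M^i$. By (9) with $j=1$ and Corollary 1, its probability is at least $F_\infty(p-c_*\lambda)$. By Property 1(4), $\mathbb P(A_N^c)$ is exponentially small in $N$.

On the other hand, the retained squares cross $[0,N]^2$ from left to right with probability at least $\theta(p,M)>0$. So there are two cells, in the first and last columns, that are joined by such a crossing with probability at least $\theta(p,M)N^{-2}$. By the Harris inequality we may also require that these two cells contain no hole, at a cost that does not depend on $N$.

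Two successive mirror images extend this crossing to a long crossing of a $3N\times N$ rectangle. Four of those form a circuit that prevents $A_N$. So $\mathbb P(A_N^c)$ is at least a multiple of $N^{-24}$. This is a contradiction for large $i$. □

**Proposition 2** *If $M$ is large enough, then $H_n(p,M)$ is sparse for all $n$.*

**Proof** Suppose that $H_n(p,M)$ is not sparse. Start with all $r_i=0$. Raise $r_0$ continuously to $1-p$, and then do the same with the other $r_i$. At some moment $\beta_M=\beta_{**}$, and we consider that environment.

Put $p'=1-r_0$. Either $p'=p$, or the environment is $H_1(p')$. In the latter case (1) gives $p'\le0.9$ and $L(p')\ge cM$. By Lemma 7, in both cases $L(p')\ge\ell:=\lfloor cM/\log M\rfloor$.

With probability at least $\beta_{**}$, some cluster joins a point of $[0,M]^2$ to a point at distance $\delta M/4$ from it. Tile the plane by squares of side $\ell$, and let $D=[0,\ell]^2$. By a union bound and translation invariance, there is a $v\in\ell\mathbb Z^2$ with $\|v\|_\infty\ge\delta M/5$ such that a cluster joins $D$ to $D+v$ with probability at least $c(\ell/M)^4$.

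Require this event and its translates by $v,2v,\dots,\lceil15/\delta\rceil v$. Require also that each of the squares $D+iv$ involved is surrounded, within distance $\ell$, by a circuit of cells that are holes. By Property 1(1), each circuit has probability at least $c$. Together these events produce a cluster of span at least $2M$ that meets $D$. By the Harris inequality,
$$2\lambda\ge q(2M,M)\ge(\log M)^{-C}.$$
But Lemmas 7 and 8 give $c_*\lambda\le M^{-c}$. For large $M$ this is impossible. □

### 5.2 Proofs of the theorems

**Proof of Theorem 1** By Proposition 2 and Lemma 7, every $H_i(p,M)$ has $\beta_M\le\beta_*$ and $q_M\ge cM^{-2}$. So there is a constant $c'>0$ such that $p'=p-c'M^{-3}$ satisfies
$$F_{M+1}(p')\le F_M(p)\tag{11}$$
for all these environments and all frames, by Proposition 1.

Take $N=M+1$ and start from $H_n(p,M)$. The event $A_N$ requires a cluster of span at least $M$ that meets one of four $M$-blocks. So its probability is at most $4q_M\le1/2$.

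For $j=1,\dots,n-1$ in this order, change $(p_j,M_j)$ from $(p,M)$ to $(p',M+1)$. At step $j$ the later levels still form $H_{n-j}(p,M)$. By (9) and (11), no step increases the probability of $A_N$. Finally delete level $n$. What remains is $H_{n-1}(p',M+1)$, so (10) gives $\theta_{n-1}(p',M+1)\ge1/2$. This holds for all $n$, and hence $p_c(M+1)\le p'$. □

**Proof of Theorem 2** Lemma 7 gives $L(p)\ge cM/\log M$. The environment $H_1(p)$ is sparse. So (1), Corollary 1 and Lemmas 7 and 8 give
$$ce^{-CM/L(p)}\le q(2M,M)\le2\lambda\le2d/c_*\le CM^{-c}.$$
Thus $L(p)\le CM/\log M$. The formula for $d$ follows from Property 1(3).

For the last statement consider $H_n(p,M)$. Let $a_m$ be the sum of $w(X)$ over the translation classes of animals with span at least $m$. As in (3), $m^2a_m\le2q_m$. An animal of span $s\ge M$ has at most
$$(s-M+1)(s+M+3)\le4\sum_{m=M}^sm$$
translates that meet both the top and the bottom of $[0,M]^2$. Therefore, by Proposition 2 and Lemma 8,
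$$1-\theta_n(p,M)\le4\sum_{m\ge M}m\,a_m\le8\lambda\le8d/c_*.$$
Letting $n\to\infty$ completes the proof. □
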